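\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfO}{\mathbf{O}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Int}{\mathsf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\SSet}{\mathbf{SSet}}
\newcommand{\Dbl}{\mathbf{DblCat}}
\newcommand{\Fold}[1]{#1\text{-}\mathbf{FoldCat}}
\DeclareMathOperator{\Obj}{Obj}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sd}{Sd}
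\DeclareMathOperator{\colim}{colim}
\newcommand{\co}{\colon\thinspace}
\newcommand{\bl}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\renewcommand{\theenumi}{\roman{enumi}}
\newenvironment{pf}{\begin{proof}}{\end{proof}}

\begin{document}

\title[Homotopy Theories on $\Dbl$]{The Homotopy Theories Presented by Small Double Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which presentable $\infty$-categories arise from a model structure on $\Dbl$, the category of small double categories. They are exactly those in which every object is initial or admits a morphism from the terminal object. The answer is the same for $n$-fold categories for all $n\geq2$. In particular, $\Dbl$ models spectra, $(\infty,k)$-categories for every $k$, and every pointed combinatorial model category. The proof has three steps. We first extend the transfer theorems of Fiore, Paoli, and Pronk to the nerve defined by any set of connected categories. Secondly, we construct connected categories with prescribed objects and prescribed functors between them. Thirdly, we remove the unavoidable constant functors by localization.
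\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Thomason showed in \cite{thomason} that small categories model the homotopy theory of spaces. Double categories, which are the internal categories in $\Cat$, have two directions of composition and support a wider range of model structures. Their study was begun by Fiore, Paoli, and Pronk \cite{fpp}, who obtained model structures on $\Dbl$ from simplicial objects in $\Cat$, from Grothendieck topologies, and from a 2-monad. Their Theorems 7.13 and 7.17 transfer the levelwise Thomason structure and the levelwise categorical structure on $\Cat^{\Delta^{op}}$ along the horizontal nerve $N_h$.

Further model structures have since been found one at a time. Fiore and Paoli \cite{fp} modelled spaces by $n$-fold categories, and the analogue for strict globular $n$-categories is the subject of the recent preprint \cite{openai}. Moser, Sarazola, and Verdugo \cite{msv1}, \cite{msv2} constructed model structures on $\Dbl$ compatible with the homotopy theory of 2-categories. Closest to the present article is the work of Guetta and Moser \cite{gm}, which follows Horel's treatment \cite{horel} of internal categories in simplicial sets. They proved that the transferred Thomason structure of \cite{fpp} is left proper and Quillen equivalent to simplicial spaces. By localizing it, they modelled Segal spaces, $(\infty,1)$-categories, and spaces on $\Dbl$.

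In this article we find all presentable homotopy theories that occur. {\it A presentable $\infty$-category is presented by a model structure on $\Dbl$ if and only if each of its objects is initial or admits a morphism from the terminal object} (Theorem \ref{main}). The model structure can always be chosen left proper, combinatorial, and transferred along a nerve. The condition is necessary simply because a nonempty double category has an object, so the content of the theorem is that there is no other obstruction. For instance, spectra, chain complexes, and $(\infty,k)$-categories for every $k$ are modelled by double categories, whereas spaces with an action of a nontrivial group are not. The classification is the same for $n$-fold categories with $n\geq2$. Thus a third direction of composition produces no new presentable homotopy theory.

The proof has three steps. First, we replace the ordinals in the horizontal nerve by an arbitrary small full subcategory $\bfO$ of connected categories. More generally, we allow connected objects of a suitable base category $\bfV$. Both diagram structures on $\Cat^{\bfO^{op}}$ transfer to internal categories in $\bfV$, and in the Thomason case the transfer is a Quillen equivalence (Theorem \ref{transfer}). For $\bfV=\Cat$ and $\bfO=\Delta$ we recover the results of \cite{fpp} and \cite{gm} just mentioned. The pattern of the argument is that of Dwyer and Kan's orbit model structures \cite{dkorbits}. It was combined with the Thomason structure for group actions in \cite{bmoopy}, for diagram categories by Gu \cite{gu}, and for strongly connected test categories in $\Cat$ by Schwede \cite{schwede}. A related theorem for simplicial objects in lextensive categories is in \cite{ghss}.

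Secondly, we must control the category $\bfO$. Let $\bfA$ be a small category with a terminal object $1$ such that every set $\bfA(1,a)$ is nonempty. We construct connected categories $\Phi(a)$ with object sets $\bfA(1,a)$ whose nonconstant functors are precisely the morphisms of $\bfA$ (Corollary \ref{embedding}). This belongs to the theory of full embeddings \cite{pt}. The method of rigidifying by generators and relations goes back to Hedrl\'{\i}n and Lambek \cite{hl}, and embeddings into monoids which are full up to constant maps were studied by Koubek and Sichler \cite{ks}. We need to prescribe the object sets as well, and we give a direct construction.

Thirdly, we show that the constant functors can be removed by a localization (Proposition \ref{constants}). This is where the prescribed object sets are used. We also show that every presentable $\infty$-category satisfying our condition is a localization of presheaves on some such $\bfA$ (Proposition \ref{site}), a variant of Dugger's presentation theorem \cite{dugger}.

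The model structures in the classification depend on choices. The transfer theorem also gives canonical ones: with their multisimplicial nerve, $(n+1)$-fold categories model $n$-fold simplicial spaces and $(\infty,n)$-categories (Corollary \ref{nfold}). We do not classify homotopy theories which are not presentable, and we do not know whether Theorem \ref{main} holds for $n=1$.

Section \ref{sec:nerves} introduces the nerves and their left adjoints. In Section \ref{sec:free} we construct the categories $\Phi(a)$ as quotients of free categories. Section \ref{sec:model} recalls the relevant model structures on $\Cat$ and proves the transfer theorem and its localized form. The classification occupies Section \ref{sec:class}. Section \ref{sec:appendix}, the Appendix, contains the pushout calculation on which the transfer rests.

\section{Nerves of Internal Categories}\label{sec:nerves}

We work over a general base so as to treat double categories and $n$-fold categories together. An object $G$ of a category $\bfV$ is {\it connected} if $\bfV(G,-)$ preserves coproducts. In $\Cat$ these are the nonempty connected categories. A small full subcategory $\bfD\subseteq\bfV$ is {\it dense} if the restricted Yoneda functor $\bfV\to\Set^{\bfD^{op}}$ is fully faithful. A small full subcategory containing a dense one is again dense, by Theorem 5.13 of \cite{kelly}.

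\begin{defn}
A category $\bfV$ is {\it admissible} if it is locally presentable and has a small dense full subcategory of connected objects.
\end{defn}

Let $\bfV$ be admissible. The category $\Int(\bfV)$ of internal categories $\bbX=(\bbX_{ob},\bbX_{mor})$ is locally presentable by Proposition 1.53 of \cite{ar}. For $G\in\bfV$, let $\bbX(G)$ be the category with object set $\bfV(G,\bbX_{ob})$ and morphism set $\bfV(G,\bbX_{mor})$.

\begin{defn}
Let $\bfO\subseteq\bfV$ be a small full subcategory of connected objects. The {\it $\bfO$-nerve} is the functor
$$N_\bfO\co\Int(\bfV)\longrightarrow\Cat^{\bfO^{op}},\qquad (N_\bfO\bbX)(G)=\bbX(G).$$
\end{defn}

\begin{examp}
Regard a double category $\bbX$ as an internal category whose internal composition is the vertical one. Thus $\bbX_{ob}$ consists of the objects and horizontal morphisms, and $\bbX_{mor}$ of the vertical morphisms and squares. Then $\bbX(G)$ is the category of horizontal diagrams of shape $G$ and vertical natural transformations. The functor $N_\Delta$ is the horizontal nerve of \cite{fpp}.
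\end{examp}

We do not assume that $\bfO$ is dense. However, we may always choose a small dense full subcategory $\bfD$ of connected objects which contains $\bfO$. We call a presheaf of sets on $\bfD$ {\it realizable} if it is isomorphic to the restriction of $\bfV(-,V)$ for some $V\in\bfV$.

\begin{lem}\label{dense}
\begin{enumerate}
\item Realizable presheaves are closed under limits and coproducts.
\item The functor $N_\bfD$ is fully faithful. Its essential image consists of those $Y$ for which $\Obj Y$ and $\Mor Y$ are realizable.
\item For each small category $\bfC$ and each $G\in\bfD$ there is an internal category $\bfC\boxtimes G$ with $N_\bfD(\bfC\boxtimes G)\cong\bfC\times\bfD(-,G)$. It satisfies
$$\Int(\bfV)(\bfC\boxtimes G,\bbX)\cong\Cat(\bfC,\bbX(G))$$
naturally in all variables.
\end{enumerate}
\end{lem}
\begin{pf}
The restricted Yoneda functor is fully faithful and preserves limits. It preserves coproducts because the objects of $\bfD$ are connected. This proves (i), and also (ii), since $\Cat^{\bfD^{op}}=\Int(\Set^{\bfD^{op}})$. The presheaves of objects and morphisms of $\bfC\times\bfD(-,G)$ are coproducts of representables, so (iii) follows from (i), (ii), and the Yoneda Lemma.
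\end{pf}

For $\bfV=\Cat$, the double category $\bfC\boxtimes G$ is the external product of \cite{fpp}. By (iii), the nerve $N_\bfO$ has the left adjoint
$$c_\bfO Y=\int^{G\in\bfO}Y(G)\boxtimes G.$$
For $G\in\bfO$ we have
\begin{equation}\label{unit}
c_\bfO(\bfC\times\bfO(-,G))\cong\bfC\boxtimes G,\qquad N_\bfO(\bfC\boxtimes G)\cong\bfC\times\bfO(-,G),
\end{equation}
and the unit of $c_\bfO\dashv N_\bfO$ is invertible at $\bfC\times\bfO(-,G)$.

\begin{prop}\label{iterate}
If $\bfV$ is admissible, then so is $\Int(\bfV)$. The objects $[k]\boxtimes G$ with $G\in\bfD$ are connected and span a dense full subcategory equivalent to $\Delta\times\bfD$.
\end{prop}
\begin{pf}
Compose $N_\bfD$ with the ordinary nerve to obtain a fully faithful functor $\Int(\bfV)\to\Set^{(\Delta\times\bfD)^{op}}$. It preserves coproducts, because the ordinary nerve does and the essential image of $N_\bfD$ is closed under coproducts. By Lemma \ref{dense}(iii), its value at $([k],G)$ is corepresented by $[k]\boxtimes G$, and it takes $[k]\boxtimes G$ to the presheaf represented by $([k],G)$. All the claims follow.
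\end{pf}

\begin{examp}\label{foldexample}
Put $\Fold{0}=\Set$ and $\Fold{(n+1)}=\Int(\Fold{n})$. Starting from the one-point set, we find that $\Fold{n}$ is admissible and contains $\Delta^n$ as a dense full subcategory of connected objects. This subcategory contains the terminal object.
\end{examp}

\section{Categories with Prescribed Functors}\label{sec:free}

We next construct the connected categories to which the nerve construction will be applied. We first encode a small category in graphs with distinguished paths, and then encode those graphs in categories.

\begin{defn}
A {\it point} of an object $a$ in a category or $\infty$-category with terminal object $1$ is a morphism $1\to a$. A small category {\it has points} if it has a terminal object and each of its objects has a point.
\end{defn}

\subsection{Marked Graphs}

All graphs are directed, and paths are written from left to right.

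\begin{defn}
A {\it marked graph} is a graph $Q$ together with a set of nonempty paths, called {\it marked}. We require that $Q$ have at least one vertex, and at least one edge $x\to y$ for every ordered pair $(x,y)$ of vertices. A {\it morphism of marked graphs} is a morphism of graphs which preserves marked paths.
\end{defn}

\begin{prop}\label{marked}
Let $\bfA$ be a small category which has points. There is a fully faithful functor $a\mapsto Q(a)$ from $\bfA$ to marked graphs whose functor of vertices is $\bfA(1,-)$.
\end{prop}
\begin{pf}
Let $C=\{\bar g\mid g\in\Mor\bfA\}$ be a disjoint copy of $\Mor\bfA$. By the theorem of Vop\v{e}nka, Pultr, and Hedrl\'{\i}n \cite{vph}, every set carries a binary relation whose only relation-preserving self-map is the identity. Choose such a relation $\rho$ on $C$.

The graph $Q(a)$ has vertex set $\bfA(1,a)$. It has one edge $(x,v,y)\co x\to y$ for each pair of vertices $x,y$ and each {\it label}
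$$v\in C\amalg\coprod_{c\in\bfA}\bfA(c,a).$$
We mark the following paths:
\begin{itemize}
\item[(1)] paths of length 1 with label in $C$;
\item[(2)] paths of length 2 whose pair of labels lies in $\rho$;
\item[(3)] paths of length 3 with labels $(\bar g,u,u\circ g)$, where $g\co c'\to c$ and $u\co c\to a$;
\item[(4)] paths of length 4 with four equal labels;
\item[(5)] the fifth powers of the loops $(x,x,x)$.
\end{itemize}
A morphism $f\co a\to b$ acts as the identity on $C$, and by composition on vertices and on the remaining labels. This preserves marked paths. The resulting functor is faithful, since the label $1_a$ goes to $f$.

Let $\varphi\co Q(a)\to Q(b)$ be a morphism of marked graphs. The path
$$(x,v,y)(y,v,x')(x',v,y')(y',v,y')$$
is marked, so by (4) the label of $\varphi(x,v,y)$ depends only on $v$. Call it $h(v)$. By (1) and (2), $h$ restricts to a self-map of $C$ preserving $\rho$, and hence fixes $C$ pointwise. By (3), for each $u\co c\to a$ the label $h(u)$ is a morphism $c\to b$, and $h(u\circ g)=h(u)\circ g$. Put $f=h(1_a)$. Then $h(g)=f\circ g$ for all $g$ with codomain $a$. Finally $\varphi(x,x,x)=(\varphi x,f\circ x,\varphi x)$, so (5) gives $\varphi x=f\circ x$. Thus $\varphi=Q(f)$.
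\end{pf}

\subsection{The Category of a Marked Graph}

Let $Q$ be a marked graph. Form $\widehat Q$ by adding two new loops at every vertex. We denote these loops by $p$ and $q$, and leave the vertex to be read from the context. Edges and paths of $Q$ itself are called {\it ordinary}.

\begin{defn}
A {\it block} is a path in $\widehat Q$ of the form
$$\bl nz=ppqp\;q^n\,z\;qq,$$
where $n\geq0$ and $z$ is a nonempty path containing no $q$.
\end{defn}

A block determines $n$ and $z$. The shape is chosen so that blocks cannot overlap, a standard device in the theory of codes.

\begin{lem}\label{overlap}
Distinct occurrences of blocks in a path are disjoint.
\end{lem}
\begin{pf}
A block beginning at a given position is determined by the ambient path: it consists of $ppqp$, then the maximal and possibly empty run of $q$'s, then the maximal run of other edges, and then two further edges.

Suppose one block begins inside another, strictly after the first edge. The path $ppqp$ occurs in a block only at the beginning, since no later $q$ is both preceded by $pp$ and followed by $p$. Hence the earlier block must end in $p$, $pp$, or $ppq$. But it ends in $qq$.
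\end{pf}

Every path therefore has a unique decomposition
\begin{equation}\label{decomposition}
u_0b_1u_1\cdots b_ku_k
\end{equation}
in which $b_1,\dots,b_k$ are all the occurrences of blocks. We call the $u_i$ its {\it gaps}. Conversely, suppose that in a path of this form the $b_i$ are blocks and the $u_i$ contain no block. Then the $b_i$ are all the occurrences of blocks, again by Lemma \ref{overlap}.

\begin{defn}
Let $\approx$ be the equivalence relation on blocks whose classes with more than one element are the following.
\begin{itemize}
\item[(a)] For each vertex $x$, one class of closed paths at $x$. It consists of all $\bl0{p^n}$ and $\bl np$ with $n\geq1$, and all $\bl0w$ with $w$ a nonempty closed ordinary path at $x$.
\item[(b)] The pairs $\{\bl1z,\bl2z\}$, where $z$ is a marked path or $z=ppe$ for an ordinary edge $e$.
\end{itemize}
These sets are pairwise disjoint, and each consists of parallel paths. The category $\Psi(Q)$ is the quotient of the free category on $\widehat Q$ by the congruence $\sim$ generated by $\approx$.
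\end{defn}

The category $\Psi(Q)$ is connected, and its objects are the vertices of $Q$. A morphism of marked graphs, extended by $p\mapsto p$ and $q\mapsto q$, preserves $\approx$. Thus $\Psi$ is a functor.

\begin{lem}\label{normal}
Two paths are congruent if and only if their decompositions (\ref{decomposition}) have the same gaps and $\approx$-equivalent blocks. In particular, a path containing no block is congruent only to itself, and a block is congruent only to the blocks equivalent to it.
\end{lem}
\begin{pf}
Two paths are congruent exactly when they are joined by a finite sequence of replacements of a block by an equivalent block. By the observation following (\ref{decomposition}), such a replacement changes one $b_i$ and leaves the rest of the decomposition as it was.
\end{pf}

\begin{thm}\label{rigid}
Every functor $F\co\Psi(Q)\to\Psi(Q')$ is either constant or equal to $\Psi(\varphi)$ for a unique morphism $\varphi\co Q\to Q'$ of marked graphs. No functor $\Psi(\varphi)$ is constant.
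\end{thm}
\begin{pf}
Single edges and empty paths are alone in their congruence classes. This proves the uniqueness of $\varphi$, and also the last claim, because $\Psi(\varphi)$ sends $p$ to $p$.

Choose a path representing the image under $F$ of each edge. This lifts $F$ to a functor $\tilde F$ between the free categories which preserves $\sim$. Call a vertex {\it live} if $\tilde F$ sends its loops $p,q$ to $p,q$ respectively, and {\it dead} if $\tilde F$ sends both to the empty path.

We first show that every vertex is live or dead. Fix a vertex, and let $\alpha=\tilde Fp$ and $\beta=\tilde Fq$ be the images of its two loops. By (a), the paths
$$\sigma_n=\tilde F\bl0{p^n}=\alpha^2\beta\alpha^{n+1}\beta^2,\qquad
\tau_n=\tilde F\bl np=\alpha^2\beta\alpha\beta^n\alpha\beta^2\qquad(n\geq1)$$
are all congruent to one another. Edges are of three kinds: $p$, $q$, and ordinary. Call a path {\it pure} if all its edges are of one kind. A block in a class (a) is a concatenation of at most six pure paths, and all other classes of blocks are finite. By Lemma \ref{normal} there is therefore a number $N$ such that every path congruent to $\sigma_1$ is a concatenation of at most $N$ pure paths. If $\alpha$ were not pure, then $\sigma_N$ would contain at least $N$ adjacent pairs of edges of different kinds, which is too many. So $\alpha$ is pure. The same argument with $\tau_N$ shows that $\beta$ is pure.

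Suppose $\alpha$ and $\beta$ are not both empty. Then the paths $\sigma_n,\tau_n$ are not all equal, so $\sigma_1=\alpha^2\beta\alpha^2\beta^2$ contains a block, and hence contains $pqp$. One of $\alpha,\beta$ is therefore a positive power of $p$, and the other a positive power of $q$. If $\alpha$ were the power of $q$, or if $\beta=q^l$ with $l\geq2$, then every $q$ in $\sigma_1$ would be adjacent to another $q$, and $pqp$ could not occur. Thus $\beta=q$ and $\alpha=p^k$ with $k\geq1$. If $k\geq2$, then for $n\geq2$ we have
$$\tau_n=p^{2k-2}\;\bl0{p^{k-1}}\;q^{n-2}p^kqq.$$
The two outer factors do not contain $pqp$, so they are the gaps of $\tau_n$. Then $\tau_2$ and $\tau_3$ have different gaps, contradicting Lemma \ref{normal}. Hence $k=1$ and the vertex is live.

Suppose all vertices are dead. For a nonempty closed ordinary path $w$, the relation $\bl0w\approx\bl0p$ shows that $\tilde Fw$ is congruent to an empty path, and so is empty. Every ordinary edge lies on such a path $w$. Hence $F$ sends all edges to identities, and it is constant because $Q$ is connected.

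Suppose instead that some vertex $x$ is live. Let $w$ be a nonempty closed ordinary path at $x$. For $j=1,2$ we have
$$ppqp\,(\tilde Fw)^j\,qq=\tilde F\bl0{w^j}\sim\tilde F\bl0p=\bl0p,$$
so the left side is a block in a class (a). Thus each of $\tilde Fw$ and $(\tilde Fw)^2$ is ordinary, or is $p^n$ or $q^np$ with $n\geq1$. Since $(q^np)^2$ has none of these forms, $\tilde Fw$ contains no $q$. Every ordinary edge $e$ lies on a closed ordinary path at $x$, so no path $\tilde Fe$ contains $q$.

Let $y$ be any vertex and choose an ordinary edge $e\co x\to y$. If $y$ were dead, then
$$\tilde F\bl1{ppe}=ppqp\,q\,pp\,(\tilde Fe)$$
would contain no $qq$, and hence no block. Yet by (b) it would be congruent to the longer path $\tilde F\bl2{ppe}$. So all vertices are live.

Now let $e$ be any ordinary edge and put $z=pp(\tilde Fe)$. By (b), $\bl1z$ and $\bl2z$ are equivalent blocks. They do not lie in a class (a), since $z\neq p$. The path $z$ is not marked, since it is not ordinary. Hence $\tilde Fe$ is a single ordinary edge, and $\tilde F$ restricts to a morphism of graphs $\varphi\co Q\to Q'$. Finally, if $w$ is marked, then $\bl1{\varphi w}\approx\bl2{\varphi w}$ with $\varphi w$ ordinary, so $\varphi w$ is marked. We conclude that $F=\Psi(\varphi)$.
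\end{pf}

\begin{cor}\label{embedding}
Let $\bfA$ be a small category which has points. There is a faithful functor $\Phi\co\bfA\to\Cat$ with connected values such that $\Obj\Phi=\bfA(1,-)$, and such that the nonconstant functors $\Phi(a)\to\Phi(b)$ are precisely the functors $\Phi(f)$ for $f\co a\to b$.
\end{cor}
\begin{pf}
Put $\Phi(a)=\Psi(Q(a))$, and apply Proposition \ref{marked} and Theorem \ref{rigid}.
\end{pf}

\section{Model Structures Arising from Connected Objects}\label{sec:model}

Throughout this section $\bfV$ is admissible and $\bfO\subseteq\bfV$ is a small full subcategory of connected objects. After recalling some known results, we transfer the diagram structures on $\Cat^{\bfO^{op}}$ and then their localizations.

\subsection{Diagram Structures and Kan's Lemma}

The {\it Thomason structure} on $\Cat$ is combinatorial, proper, and Quillen equivalent to $\SSet$; see \cite{thomason}, and \cite{cisinski} for a correction to the proof of properness. Write $c$ for the left adjoint of the ordinary nerve. The generating cofibrations and generating acyclic cofibrations are respectively
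\begin{equation}\label{generators}
c\Sd^2\partial\Delta[m]\to c\Sd^2\Delta[m],\qquad c\Sd^2\Lambda^k[m]\to c\Sd^2\Delta[m].
\end{equation}
The {\it categorical structure} \cite{jt} is also combinatorial. Its weak equivalences are the equivalences of categories, and its one generating acyclic cofibration is $\{1\}\to\bfI=\{0\cong1\}$. We call this functor and the functors (\ref{generators}) the {\it elementary inclusions}.

Each of these model structures induces a {\it diagram structure} on $\Cat^{\bfO^{op}}$ with levelwise weak equivalences and fibrations. Its generating (acyclic) cofibrations are the maps
$$\bfK\times\bfO(-,G)\longrightarrow\bfL\times\bfO(-,G),$$
where $G\in\bfO$ and $\bfK\to\bfL$ is a generating (acyclic) cofibration of $\Cat$. The diagram Thomason structure is proper and Quillen equivalent to the projective structure on $\SSet^{\bfO^{op}}$. These statements are Theorems 11.6.1, 13.1.14, and 11.6.5 of \cite{hirschhorn}.

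All objects of a locally presentable category are small, so Kan's Lemma on Transfer takes the following form.

\begin{thm}[Theorem 11.3.2 of \cite{hirschhorn}]\label{kan}
Let $\bfM$ be a model category with generating cofibrations $I$ and generating acyclic cofibrations $J$. Let $F\co\bfM\to\bfC$ be left adjoint to $U$, with $\bfC$ locally presentable. Suppose $U$ takes transfinite composites of pushouts of maps in $FJ$ to weak equivalences. Then $\bfC$ has a model structure generated by $FI$ and $FJ$ in which $f$ is a weak equivalence or fibration if and only if $Uf$ is one.
\end{thm}

We say that this model structure is {\it transferred along} $U$.

\subsection{Transfer of the Diagram Structures}

By an {\it $\bfO$-cell} we mean a map $\bfK\boxtimes G\to\bfL\boxtimes G$, where $\bfK\to\bfL$ is an elementary inclusion and $G\in\bfO$. Theorem \ref{pushouts} of the Appendix says that $N_\bfO$ preserves the initial object, pushouts of $\bfO$-cells, and transfinite composites of such pushouts.

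\begin{thm}\label{transfer}
The diagram Thomason structure and the diagram categorical structure both transfer along $N_\bfO$ to combinatorial model structures on $\Int(\bfV)$. In the Thomason case, the transferred structure is proper and $c_\bfO\dashv N_\bfO$ is a Quillen equivalence.
\end{thm}
\begin{pf}
Let $J$ be the set of generating acyclic cofibrations of either diagram structure. By (\ref{unit}), the maps in $c_\bfO J$ are $\bfO$-cells, and their nerves are the maps in $J$. By Theorem \ref{pushouts}, the nerve of a transfinite composite of pushouts of maps in $c_\bfO J$ is a transfinite composite of pushouts of maps in $J$. It is therefore a weak equivalence, and Theorem \ref{kan} applies.

Now consider the Thomason case, where the generating cofibrations of $\Int(\bfV)$ are $\bfO$-cells too. The unit $Y\to N_\bfO c_\bfO Y$ is invertible at the domains and codomains of the generating cofibrations. By Theorem \ref{pushouts} and transfinite induction it is invertible at every cell complex, and by passage to retracts at every cofibrant $Y$. Consequently, for cofibrant $Y$ and arbitrary $\bbX$, a map $c_\bfO Y\to\bbX$ is a weak equivalence if and only if its adjoint $Y\to N_\bfO\bbX$ is one. So the adjunction is a Quillen equivalence.

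Right properness is inherited because $N_\bfO$ preserves pullbacks. For left properness, let $\bbX\to\bbY$ be a relative cell complex, let $\bbX\to\bbX'$ be a weak equivalence, and let $\bbY'$ be the pushout. Then $\bbX'\to\bbY'$ is a relative cell complex with the same cells. Applying Theorem \ref{pushouts} to both complexes, we see by induction on the cells that $N_\bfO\bbX\to N_\bfO\bbY$ is a cofibration and that
$$N_\bfO\bbY'\cong N_\bfO\bbY\amalg_{N_\bfO\bbX}N_\bfO\bbX'.$$
The diagram structure is left proper, so $\bbY\to\bbY'$ is a weak equivalence. An arbitrary cofibration is a retract under its domain of a relative cell complex, and the general case follows.
\end{pf}

\subsection{Transfer of Localizations}

A model category {\it presents} the $\infty$-category obtained by inverting its weak equivalences. Quillen equivalent model categories present equivalent $\infty$-categories. We write $\cP(\cA)$ for the $\infty$-category of presheaves of spaces on a small $\infty$-category $\cA$, and $y$ for the Yoneda embedding. By Proposition 4.2.4.4 of \cite{htt}, the projective structure on $\SSet^{\bfO^{op}}$ presents $\cP(\bfO)$. Hence so do the diagram Thomason structure and its transfer.

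By a {\it localization} of $\cP(\cA)$ we mean a presentable $\infty$-category with a fully faithful right adjoint functor to $\cP(\cA)$. Its image consists of the $S$-local objects for some small set $S$ of morphisms, by Proposition 5.5.4.2 of \cite{htt}. The passage from Theorem \ref{transfer} to the next result is formal, as in Section 2.3 of \cite{gm}.

\begin{thm}\label{local}
Every localization $\cC$ of $\cP(\bfO)$ is presented by a left proper combinatorial model structure on $\Int(\bfV)$. This structure is transferred along $N_\bfO$ from a left Bousfield localization of the diagram Thomason structure, and the transfer is a Quillen equivalence.
\end{thm}
\begin{pf}
Represent a set $S$ defining $\cC$ by maps between cofibrant objects of $\Cat^{\bfO^{op}}$. The left Bousfield localization of a left proper combinatorial model category at a set exists and is again left proper and combinatorial (Theorem 4.7 of \cite{barwick}). Localize $\Cat^{\bfO^{op}}$ at $S$ and $\Int(\bfV)$ at $c_\bfO S$. The first localization presents $\cC$, and $c_\bfO\dashv N_\bfO$ remains a Quillen equivalence by Theorem 3.3.20 of \cite{hirschhorn}.

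It remains to see that the second localization is transferred from the first. Let $f$ be an internal functor, and let $g$ be a map between cofibrant objects which replaces $N_\bfO f$. By the proof of Theorem \ref{transfer}, $c_\bfO g$ is weakly equivalent to $f$ before localization. A left Quillen equivalence preserves and reflects weak equivalences between cofibrant objects. Hence $f$ is a local equivalence if and only if $g$ is, that is, if and only if $N_\bfO f$ is. In particular, $N_\bfO$ takes local acyclic cofibrations to local equivalences, so Theorem \ref{kan} applies to the localized diagram structure. The structure it produces has the same cofibrations and weak equivalences as the localization of $\Int(\bfV)$, and so the two coincide.
\end{pf}

\begin{cor}\label{nfold}
For every $n\geq1$, the nerve
$$N_{\Delta^n}\co\Fold{(n+1)}\longrightarrow\Cat^{(\Delta^n)^{op}}$$
induces a proper combinatorial model structure on $(n+1)$-fold categories which is Quillen equivalent to $n$-fold simplicial spaces. A left Bousfield localization of it presents $(\infty,n)$-categories.
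\end{cor}
\begin{pf}
Apply Theorems \ref{transfer} and \ref{local} to Example \ref{foldexample}. The $n$-fold complete Segal spaces model $(\infty,n)$-categories and form a localization of $\cP(\Delta^n)$; see \cite{br}.
\end{pf}

The case $n=1$ is due to Guetta and Moser \cite{gm}.

\section{Classification of the Presentable Homotopy Theories}\label{sec:class}

In view of Theorem \ref{local}, our task is to exhibit a given $\infty$-category as a localization of $\cP(\bfO)$ for some full subcategory $\bfO\subseteq\Cat$ of connected categories. We do so in two stages, both of which use the following criterion.

\begin{lem}\label{criterion}
Let $F\co\cA\to\cB$ be a functor of small $\infty$-categories, and let $F_!$ be the left adjoint of the restriction $F^*\co\cP(\cB)\to\cP(\cA)$. Suppose that for each $b\in\cB$ there is a presheaf $Z$ such that $F_!Z\simeq y(b)$ and the unit $Z\to F^*F_!Z$ is an equivalence. Then $F^*$ is fully faithful.
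\end{lem}
\begin{pf}
By a triangle identity, the counit is an equivalence at $F_!Z$, and hence at all representables. Both $F_!$ and $F^*$ preserve colimits, so the counit is an equivalence everywhere.
\end{pf}

\subsection{Presentations by Categories with Points}

The use of simplicial cotensors in the next proof is an idea of Dwyer and Kan \cite{dkfunction}; compare Proposition 1.3.4.7 of \cite{ha}.

\begin{prop}\label{site}
Let $\cC$ be a presentable $\infty$-category in which every object is initial or has a point. Then $\cC$ is a localization of $\cP(\bfA)$ for some small ordinary category $\bfA$ which has points.
\end{prop}
\begin{pf}
Choose a regular cardinal $\kappa$ such that $\cC$ is $\kappa$-compactly generated and its terminal object is $\kappa$-compact. The restricted Yoneda functor $\cC\to\cP(\cC^\kappa)$ is fully faithful, where $\cC^\kappa$ denotes the $\kappa$-compact objects. Let $\cB\subseteq\cC^\kappa$ be the full subcategory of those objects which have a point. If $z\in\cC^\kappa$ is not in $\cB$, then no object of $\cB$ maps to $z$. Moreover $z$ is initial, so $\Map(z,X)$ is contractible for all $X\in\cC$. This says that the presheaf $\Map(-,X)$ on $\cC^\kappa$ is right Kan extended from $\cB$. Restriction is fully faithful on such presheaves by Proposition 4.3.2.15 of \cite{htt}. Thus $\cC\to\cP(\cB)$ is fully faithful. Its left adjoint is the colimit-preserving extension of the inclusion $\cB\to\cC$.

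By Proposition A.3.7.6 of \cite{htt} and Corollary 1.2 of \cite{dugger}, $\cC$ is presented by a simplicial model category $\bfM$ in which all objects are cofibrant. Choose a set of fibrant objects representing exactly the equivalence classes of objects of $\cB$. Enlarge it so that it contains the terminal object $1$ and is closed under the cotensors $b\mapsto b^{\Delta[k]}$. This adds no new equivalence classes, so the full simplicial subcategory on this set models $\cB$. Let $\bfA$ be its underlying ordinary category and $F\co\bfA\to\cB$ the canonical functor. Each simplicial set $\Map(1,b)$ is nonempty and so has a vertex. Hence $\bfA$ has points.

It suffices to show that $F^*$ is fully faithful. For $b\in\bfA$ put
$$Z=\colim_{[k]\in\Delta^{op}}y(b^{\Delta[k]})\in\cP(\bfA).$$
The functor $F$ inverts all maps of the simplicial object $b^{\Delta[-]}$, and $\Delta^{op}$ is weakly contractible, so $F_!Z\simeq y(Fb)$. The unit at a representable $y(b')$, evaluated at $a$, is the inclusion of vertices $\bfA(a,b')\to\Map(a,b')$. Since $F^*F_!$ preserves colimits, the unit at $Z$, evaluated at $a$, is the realization of the map of bisimplicial sets
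$$\SSet(\Delta[k],E)\longrightarrow\SSet(\Delta[k]\times\Delta[l],E),\qquad E=\Map(a,b).$$
For fixed $l$ this is the homotopy equivalence $E\to E^{\Delta[l]}$. Its realization is therefore a weak equivalence, and Lemma \ref{criterion} applies.
\end{pf}

\subsection{Removing the Constant Functors}

\begin{prop}\label{constants}
Let $\bfA$ be a small category which has points, and let $\Phi$ be as in Corollary \ref{embedding}. Let $\bfO$ be the full subcategory of $\Cat$ on the terminal category $[0]$ and the categories $\Phi(a)$. Then $\cP(\bfA)$ is a localization of $\cP(\bfO)$.
\end{prop}
\begin{pf}
We define a functor $\pi\co\bfO\to\bfA$. On objects put $\pi\Phi(a)=a$ and $\pi[0]=1$, so that the objects of each $H\in\bfO$ are identified with the points of $\pi H$. Every morphism $H\to H'$ of $\bfO$ is either $\Phi(f)$ for a unique $f$, or the constant functor $\kappa_x$ at a point $x$ of $\pi H'$, and not both. Put $\pi\Phi(f)=f$ and $\pi\kappa_x=x\circ{!}$, where $!$ denotes the map to $1$. Each morphism $\theta$ of $\bfO$ acts on objects by composition with $\pi\theta$, and any composite involving a constant functor is constant. It follows that $\pi$ is a functor.

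We verify the hypothesis of Lemma \ref{criterion} for $\pi$. Fix $b\in\bfA$ and write $\Gamma=\bfA(1,b)$. Let $Z$ be the pushout of the presheaves of sets
\begin{equation}\label{span}
y(\Phi b)\xleftarrow{\ (\Phi x)_x\ }\coprod_{x\in\Gamma}y(\Phi1)\longrightarrow\coprod_{x\in\Gamma}y([0]).
\end{equation}
At $[0]$ both maps are bijections, because $\Phi(1)$ has exactly one object. At $\Phi(a)$ the presheaf $y(\Phi1)$ has two elements, namely $\Phi(!)$ and the constant functor. The left map sends their copies indexed by $x$ to $\Phi(x\circ{!})$ and $\kappa_x$. Since $a$ has a point, $x\circ{!}$ determines $x$. Thus the left map is a monomorphism, and $Z$ is also the pushout of (\ref{span}) in $\cP(\bfO)$. We see moreover that $Z(\Phi a)$ is obtained from $\bfO(\Phi a,\Phi b)$ by identifying each $\kappa_x$ with $\Phi(x\circ{!})$. Hence $y(\Phi b)\to Z$ is surjective, and $\pi$ induces bijections
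\begin{equation}\label{bijection}
Z(H)\cong\bfA(\pi H,b)\qquad(H\in\bfO).
\end{equation}

The functor $\pi_!$ takes the right map of (\ref{span}) to an equivalence. So $y(b)=\pi_!y(\Phi b)\to\pi_!Z$ is an equivalence. Under this identification, the unit $Z\to\pi^*y(b)$ restricts on $y(\Phi b)$ to the map induced by $\pi$. It is therefore the bijection (\ref{bijection}). By Lemma \ref{criterion}, the right adjoint $\pi^*$ is fully faithful.
\end{pf}

\subsection{The Classification}

\begin{thm}\label{main}
Let $\cC$ be a presentable $\infty$-category and let $n\geq2$. The following are equivalent.
\begin{enumerate}
\item Some model structure on $\Fold{n}$ presents $\cC$.
\item Every object of $\cC$ is initial or has a point.
\item There is a small full subcategory $\bfO$ of connected $(n-1)$-fold categories, and a left proper combinatorial model structure on $\Fold{n}$ which is transferred along $N_\bfO$ and presents $\cC$.
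\end{enumerate}
In particular, this holds for $\Dbl=\Fold{2}$.
\end{thm}
\begin{pf}
Clearly (iii) implies (i). Assume (i). The functor from a model category to its homotopy category is essentially surjective and preserves initial and terminal objects. An $n$-fold category is either empty or has an object, and an object is a morphism from the terminal $n$-fold category. This gives (ii).

Assume (ii). Propositions \ref{site} and \ref{constants} provide fully faithful right adjoints
$$\cC\longrightarrow\cP(\bfA)\longrightarrow\cP(\bfO),$$
where $\bfO$ is a small full subcategory of connected categories. Let $1$ be the terminal $(n-2)$-fold category, and consider
$$-\boxtimes1\co\Cat\longrightarrow\Fold{(n-1)}.$$
By Lemma \ref{dense}(iii), this functor is fully faithful and has right adjoint $\bbX\mapsto\bbX(1)$. The right adjoint preserves coproducts, as in the proof of Proposition \ref{iterate}, so $-\boxtimes1$ preserves connected objects. We may thus regard $\bfO$ as a full subcategory of connected $(n-1)$-fold categories. Theorem \ref{local} with $\bfV=\Fold{(n-1)}$ now gives (iii).
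\end{pf}

\begin{cor}\label{quillen}
A combinatorial model category is joined by a zigzag of Quillen equivalences to a model structure on $\Dbl$ if and only if every object of its homotopy category is initial or has a point. This holds for every pointed combinatorial model category. It also holds for every combinatorial model structure on simplicial sets, on strict $k$-categories, or on $k$-fold categories.
\end{cor}
\begin{pf}
A combinatorial model category presents a presentable $\infty$-category, and two of them which present equivalent $\infty$-categories are joined by a zigzag of Quillen equivalences. This is Proposition A.3.7.6 and Remark A.3.7.7 of \cite{htt}, together with Corollary 1.2 of \cite{dugger}. So the first claim follows from Theorem \ref{main}. In each listed case, the condition already holds in the underlying category and passes to the homotopy category.
\end{pf}

\begin{examp}
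Spectra and chain complexes over any ring are pointed, so they are modelled on $\Dbl$. So are $(\infty,k)$-categories for every $k$, since an $(\infty,k)$-category is empty or has an object. The derived category of a field determines the field, so $\Dbl$ carries a proper class of combinatorial model structures, no two of which are Quillen equivalent.
\end{examp}

\begin{examp}
Let $G$ be a nontrivial discrete group. The free orbit is nonempty and has no homotopy fixed point. Hence no model structure on $\Dbl$, or on any $\Fold{n}$ with $n\geq2$, presents the $\infty$-category $\cP(BG)$ of spaces with a $G$-action. The same holds for the arrow $\infty$-category of spaces, because of the object $\emptyset\to\ast$.
\end{examp}

\section{Appendix: Nerves and Pushouts}\label{sec:appendix}

We prove the preservation result used in Theorem \ref{transfer}. It extends Theorem 10.7 of \cite{fpp}. The point is that a pushout of categories along an elementary inclusion can be written using only coproducts and pullbacks, and connected objects detect both. In the following two lemmas, $S$ is a set, $f\co\bfK\times S\to\bfC$ is a functor, and
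$$\bfP=(\bfL\times S)\amalg_{\bfK\times S}\bfC$$
is the pushout in $\Cat$.

Suppose first that $\bfK\to\bfL$ is one of the functors (\ref{generators}). Then $\bfL$ is the poset of nonempty chains of nondegenerate simplices of $\Delta[m]$, ordered by inclusion. The down-closed subposet $\bfK$ consists of the chains lying in the boundary or horn. Let $\bfT$ be the complementary subposet, and let $T'\subseteq\Obj\bfT$ consist of the chains with at least one member in the boundary or horn. For $l\in T'$ these members form a chain $r(l)$, which is the greatest element of $\bfK$ below $l$. The next lemma is a case of the known formula for pushouts along Dwyer maps; see Lemma 2.5 of \cite{bmoopy} or Construction 1.2 of \cite{schwede}.

\begin{lem}\label{dwyer}
There are bijections, natural in $(S,\bfC,f)$,
\begin{align*}
\Obj\bfP&\cong\Obj\bfC\amalg(\Obj\bfT\times S),\\
\Mor\bfP&\cong\Mor\bfC\amalg(\Mor\bfT\times S)\amalg\coprod_{l\in T'}\Mor\bfC\times_{\Obj\bfC}S,
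\end{align*}
where the pullback indexed by $l$ is formed from the target map and $f(r(l),-)$.
\end{lem}
\begin{pf}
Define a category with these objects and morphisms, containing $\bfC$ and $\bfT\times S$ as full subcategories. An element $(\xi,s)_l$ of the last summand is a morphism from the source of $\xi$ to $(l,s)$. Precomposition with morphisms of $\bfC$ takes place in $\bfC$, and
$$(l\leq l',s)\circ(\xi,s)_l=\big(f(r(l)\leq r(l'),s)\circ\xi,\ s\big)_{l'}.$$
The functor from $\bfL\times S$ is $f$ on $\bfK\times S$ and the inclusion on $\bfT\times S$. For $k\in\bfK$ and $l\in\bfT$, it sends $(k\leq l,s)$ to $(f(k\leq r(l),s),s)_l$. Given functors $U$ on $\bfC$ and $W$ on $\bfL\times S$ which agree on $\bfK\times S$, the formula
$$(\xi,s)_l\longmapsto W(r(l)\leq l,s)\circ U\xi$$
defines their unique common extension. Hence this category is the pushout. The description is visibly natural.
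\end{pf}

\begin{lem}\label{iso}
If $\bfK\to\bfL$ is $\{1\}\to\bfI$, then there are bijections, natural in $(S,\bfC,f)$,
$$\Obj\bfP\cong\Obj\bfC\amalg S,\qquad
\Mor\bfP\cong\Obj\bfP\times_{\Obj\bfC}\Mor\bfC\times_{\Obj\bfC}\Obj\bfP.$$
\end{lem}
\begin{pf}
The object set of a pushout is the pushout of the object sets. The functor $\bfC\to\bfP$ is an acyclic cofibration in the categorical structure. Its retraction $\bfP\to\bfC$, induced by $\bfI\to\{1\}$, is therefore an equivalence. The second bijection expresses that this retraction is fully faithful.
\end{pf}

\begin{thm}\label{pushouts}
Let $\bfV$ be admissible and let $\bfO\subseteq\bfV$ be a small full subcategory of connected objects. Then $N_\bfO$ preserves the initial object, pushouts of $\bfO$-cells along arbitrary internal functors, and transfinite composites of such pushouts.
\end{thm}
\begin{pf}
Choose $\bfD\supseteq\bfO$ as in Section \ref{sec:nerves}. Restriction from $\bfD$ to $\bfO$ preserves colimits, so it suffices to show that $N_\bfD$ preserves the colimits in question. As $N_\bfD$ is fully faithful, it preserves the colimit of a diagram whenever the colimit of the image diagram lies in its essential image. By Lemma \ref{dense}, this settles the initial object.

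Call a map $Y\to Y'$ in $\Cat^{\bfD^{op}}$ {\it complemented} if both $\Obj Y\to\Obj Y'$ and $\Mor Y\to\Mor Y'$ are coproduct inclusions of presheaves with realizable complements. If $Y$ lies in the essential image of $N_\bfD$, then so does $Y'$, by Lemma \ref{dense}.

Let $Y=N_\bfD\bbX$, and let $Y\to Y'$ be a pushout of
$$\bfK\times\bfD(-,G)\longrightarrow\bfL\times\bfD(-,G),$$
the nerve of an $\bfO$-cell. Compute $Y'(H)$ for each $H\in\bfD$ by Lemma \ref{dwyer} or Lemma \ref{iso}, with $S=\bfD(H,G)$ and $\bfC=Y(H)$. By naturality, the formulas hold for presheaves. In the second case we distribute the pullbacks over $\Obj\bfP=\Obj\bfC\amalg S$. In both cases the complements of $\Obj Y$ and $\Mor Y$ are then built from the realizable presheaves $\Obj Y$, $\Mor Y$, and $\bfD(-,G)$ by pullbacks and coproducts. Hence $Y\to Y'$ is complemented, and $N_\bfD$ preserves the pushout.

Finally, a transfinite composite of complemented maps is complemented. Indeed, filtered colimits of categories are computed on objects and morphisms, so the complement of the composite is the coproduct of the successive complements. Induction on the length now shows that $N_\bfD$ preserves transfinite composites of pushouts of $\bfO$-cells.
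\end{pf}

\end{document}
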